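# Hairy black holes of (2+1)-dimensional $f(R)$ gravity with a prescribed $f(R)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $(2+1)$-dimensional $f(R)$ gravity with a minimally coupled, self-interacting scalar field, keeping the function $f$ fixed from the start. We integrate the static field equations by quadratures for arbitrary $f$. Every analytic model with $f_R>0$ and $f_{RR}>0$ then has asymptotically AdS black holes with non-phantom hair, for a suitable potential that is independent of their mass and angular momentum. For the Starobinsky model we obtain such a metric in elementary functions. Finally we prove that, with scale-invariant boundary conditions, every static hairy black hole of these theories has less entropy than the BTZ black hole of the same mass and is linearly unstable.

## I. Introduction

The black hole of Bañados, Teitelboim and Zanelli (BTZ) [1] made three-dimensional gravity a standard setting for the study of black hole hair. Exact solutions with a regular scalar field were found in [2,3], and rotating ones were obtained by a boost in [4]. Further families were built by choosing a profile and deriving the potential from the field equations [5,6]. In [7] a scaling symmetry was used to obtain a conserved charge and a Smarr formula for any potential. Instabilities of particular hairy AdS black holes were found in three dimensions in [8] and in higher dimensions in [9,10].

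In three-dimensional $f(R)$ gravity, black holes without scalar matter were discussed in [11,12]. The first exact solutions with a minimally coupled scalar field are due to Karakasis, Papantonopoulos, Tang and Wang [13]. They took $g_{tt}g_{rr}=-1$ and $\phi=\sqrt{A/(r+B)}$, and reconstructed both the potential and $f$. For a non-phantom field their $f$ is known only parametrically, and $f_{RR}$ diverges at the AdS vacuum. An explicit $f$ required a phantom field. They also concluded that the non-phantom solution has more entropy than BTZ. In the non-minimally coupled extension [14], $f$ is again reconstructed, and $f_R$ diverges at infinity. More recently, black bounces were obtained in the Starobinsky model [15], but they need nonlinear electrodynamics and a scalar that is at least partly phantom when $f_{RR}>0$.

In this work $f$ is an input, and only the potential is reconstructed. We show that the ansatz of [13] cannot carry hair in any model that is regular at its vacuum, and we solve the equations without it. This gives hairy black holes in every regular model. To our knowledge, they include the first exact three-dimensional black hole of $R+\alpha R^2$ gravity supported by a minimally coupled non-phantom scalar alone. We then obtain an entropy bound and an instability result that hold for all potentials. Both apply to the non-phantom solution of [13], and the first reverses the thermodynamic preference reported there.

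Section II contains the field equations and their integration. In Section III we construct the black holes and study their thermodynamics and stability. Section IV contains our conclusions.

## II. The setup and the integration of the field equations

With $8\pi G=1$, the action is

$$
I=\int d^3x\sqrt{-g}\left\{\tfrac12 f(R)-\tfrac12(\partial\phi)^2-V(\phi)\right\}. \tag{1}
$$

Writing $F=f_R$, the gravitational equations are

$$
FR_{\mu\nu}-\tfrac12 fg_{\mu\nu}+g_{\mu\nu}\Box F-\nabla_\mu\nabla_\nu F=\partial_\mu\phi\,\partial_\nu\phi-g_{\mu\nu}\left[\tfrac12(\partial\phi)^2+V\right]. \tag{2}
$$

Their divergence gives the Klein-Gordon equation $\Box\phi=V_\phi$ wherever $d\phi\neq0$.

We set the AdS radius to one, so the vacuum has $R=-6$ and $\phi=0$. By rescaling the action and moving a constant between $f$ and $V$, we arrange

$$
f_R(-6)=1,\qquad f(-6)=-4,\qquad V(0)=0. \tag{3}
$$

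We call a model *regular* if $f$ is real-analytic, with $f_R>0$ and $f_{RR}>0$, on an open interval containing $-6$. The two inequalities are the usual no-ghost and Dolgov-Kawasaki conditions [16]. The curvature of a solution is understood to stay in this interval.

A static, circularly symmetric configuration can be written as

$$
ds^2=dx^2-e^{\sigma+\chi}dt^2+e^{\sigma-\chi}d\theta^2, \tag{4}
$$

where $\sigma$, $\chi$ and $\phi$ depend on $x$. Primes denote $d/dx$, and other derivatives are written as subscripts. The Ricci scalar is

$$
R=-2\sigma''-\tfrac32\sigma'^2-\tfrac12\chi'^2. \tag{5}
$$

The combinations $tt-\theta\theta$, $\;xx-\frac12(tt+\theta\theta)$ and $xx$ of the mixed components of (2) give

$$
Fe^{\sigma}\chi'=q, \tag{6}
$$

$$
\phi'^2=-\tfrac12F(\sigma''+\chi'^2)-F''+\tfrac12\sigma'F', \tag{7}
$$

$$
V=\tfrac12\phi'^2+\tfrac12(f-FR)-\tfrac14F(\sigma'^2-\chi'^2)-\sigma'F'. \tag{8}
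$$

The integration constant $q$ is the $f(R)$ version of the scaling charge of [7].

By a black hole we mean a solution on $x>0$ with a smooth non-degenerate horizon at $x=0$. If the horizon has radius $r_+$ and surface gravity $\kappa$, then (6) gives $q=F_h r_+\kappa>0$, where $h$ labels horizon values. We call the solution asymptotically AdS if $\sigma'-2$, $F-1$ and $\phi$, together with their derivatives, decay exponentially in $x$. We then normalize $t$ by $\chi(\infty)=0$.

### A. With one metric function

We first take the ansatz of [13], $ds^2=-b\,dt^2+dr^2/b+r^2d\theta^2$. Put $\zeta=1/r$, $\hat b=b/r^2$ and $W=1/F$. Equations (6) and (5) become

$$
\hat b_\zeta=-2q\zeta W,\qquad R=-\zeta^2\hat b_{\zeta\zeta}+4\zeta\hat b_\zeta-6\hat b .
$$

Differentiating the second relation gives $R_\zeta=2q\zeta^3W_{\zeta\zeta}$. Since $W_\zeta=-W^2f_{RR}R_\zeta$, we find

$$
W_{\zeta\zeta}=-\frac{F^2}{2qf_{RR}\,\zeta^3}\,W_\zeta . \tag{9}
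$$

In a regular model $F^2/f_{RR}$ has a positive limit as $\zeta\to0$. Hence $W_\zeta$ either vanishes identically, or keeps one sign and grows at least like $e^{{\rm const}/\zeta^2}$. The second case contradicts $W\to1$. So $F=1$ and $b=r^2-q$, and (7) gives $\phi=0$.

Therefore, *in a regular model the only asymptotically AdS black hole with $g_{tt}g_{rr}=-1$ is BTZ.* The divergence of $f_{RR}$ in [13] cannot be removed by choosing another scalar profile.

### B. With two metric functions

We now use

$$
y=e^{2\sigma}=-g_{tt}\,g_{\theta\theta}
$$

as the radial coordinate. It vanishes at the horizon, and in this subsection we assume that it increases outwards. Define

$$
w=\frac{q^2}{F^2},\qquad H=\sigma'^2-\chi'^2,\qquad P=w+yH. \tag{10}
$$

Equation (6) says that $\chi'^2=w/y$. It follows that $\sigma'^2=P/y$, $\;y'=2\sqrt{yP}$ and $\sigma''=P_y-P/y$. Equation (5) becomes $R=\frac12H-2P_y$, that is,

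$$
4yH_y+3H=-4w_y-2R. \tag{11}
$$

For a given $f$, the right-hand side is fixed by the curvature profile $R(y)$. The relation $F=f_R(R)$ has thus become a linear first-order equation for $H$.

At a smooth horizon $\sigma'+\chi'=O(1/x)$ and $\sigma'-\chi'=O(x)$, so $H$ is bounded. This excludes the homogeneous solution $y^{-3/4}$ and leaves

$$
H(y)=-\int_0^1\tau^{-1/4}\left(w_y+\tfrac12R\right)\!(\tau y)\,d\tau . \tag{12}
$$

With $r^2=e^{\sigma-\chi}$, the metric is

$$
ds^2=-\frac{y}{r^2}dt^2+\frac{dy^2}{4yP}+r^2d\theta^2,\qquad
r=r_+\exp\int_0^y\left(1-\sqrt{\frac wP}\right)\frac{dy}{4y}. \tag{13}
$$

To evaluate (7) we use

$$
\sigma''+\chi'^2=w_y+yH_y,\qquad Fw_y=-2wF_y,\qquad F''-\tfrac12\sigma'F'=4yPF_{yy}+(P+2yP_y)F_y .
$$

The terms $wF_y$ cancel and an overall factor $y$ remains. Equations (7) and (8) become

$$
4P\phi_y^2=X,\qquad X\equiv-\tfrac12FH_y-4PF_{yy}-\left(\tfrac32H-R\right)F_y, \tag{14}
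$$

$$
V=\tfrac12yX+\tfrac12(f-FR)-\tfrac14FH-2PF_y . \tag{15}
$$

Conversely, choose $q>0$ and a smooth $R(y)$ on $[0,\infty)$ for which $P>0$ and $X>0$. By (11), the metric (13) has Ricci scalar $R(y)$, and (6)–(8) hold. The scalar is real and strictly monotonic, so (15) defines a function $V(\phi)$ and the Klein-Gordon equation follows. Since $P-w=yH$, the functions $r$, $P$ and $\phi$ are smooth at $y=0$, which is therefore a smooth non-degenerate horizon.

We have obtained the general solution. *For any smooth $f$ with $f_R>0$, every static, circularly symmetric black hole on which $y$ increases is given by (12)–(15). Every pair $(q,R(y))$ with $P>0$ and $X>0$ gives a hairy black hole.*

As a check, $R=-6$ gives $H=4$, $X=0$ and $y=r^2(r^2-q)$, which is BTZ.

The replacement

$$
q\to\lambda q,\qquad R(y)\to R(y/\lambda^2) \tag{16}
$$

sends $\phi(y)$ to $\phi(y/\lambda^2)$ and $V(y)$ to $V(y/\lambda^2)$. It leaves $V(\phi)$ unchanged, so each solution belongs to a one-parameter family of a single theory.

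## III. Black hole solutions

The remaining difficulty is the inequality $X>0$, which says that the scalar is not a phantom. We first satisfy it in every regular model, and then give a closed-form solution of the quadratic model.

### A. Black holes in an arbitrary regular model

Fix a regular $f$. Choose any horizon curvature $R_h<-6$ in its interval of regularity, and any $\Delta$ with $0<\Delta<3/2$. Then $F_h=f_R(R_h)$ lies between $0$ and $1$. We take

$$
F(y)=\left[1+a(1+y)^{-\Delta/2}\right]^{-1/(4\Delta)},\qquad a=F_h^{-4\Delta}-1,\qquad q^2\ge F_h^2|R_h| . \tag{17}
$$

The curvature $R(y)=f_R^{-1}(F(y))$ increases from $R_h$ to $-6$.

Put $\nu=1-F^{4\Delta}$, so that $0<\nu\le a/(1+a)$. Differentiation gives

$$
0<(1+y)\frac{F_y}{F}=\frac\nu8<\frac18,\qquad
-(1+y)\frac{F_{yy}}{F_y}=1-\frac\nu8+\frac\Delta2(1-\nu)>\frac78 . \tag{18}
$$

The proof of positivity uses only these inequalities and the bound on $q$.

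Since $F$ is increasing and concave, $w$ is decreasing and convex. Also $R$ is negative and increasing. Equation (12) then shows that $H>0$ and $H_y<0$, and in particular $P>0$. Equation (11) gives $3H+2R=-4w_y-4yH_y>0$, so $\frac32H-R<3H$. Inserting these facts and (18) in (14), we get

$$
X>-4PF_{yy}-3HF_y>\frac{F_y}{2(1+y)}\left[7w+(y-6)H\right]. \tag{19}
$$

This is positive for $y\ge6$.

For $y<6$ we use the first inequality in (18), which gives $w\ge w_h(1+y)^{-1/4}$ and $-w_y(0)\le w_h/4$. The bound on $q$ reads $w_h\ge|R_h|$. Therefore

$$
H\le H(0)=-\tfrac43w_y(0)+\tfrac23|R_h|\le w_h .
$$

The bracket in (19) is then at least $w_h\left[(1+y)+7(1+y)^{-1/4}-7\right]$. By the inequality of arithmetic and geometric means,

$$
(1+y)+7(1+y)^{-1/4}\ge5\left(7/4\right)^{4/5}>7 .
$$

Hence $X>0$ for all $y\ge0$. No smallness of the hair or of $f_{RR}$ was needed.

We now turn to large distances. Let $\beta=f_{RR}(-6)$ and $a_1=a/(4\Delta)$. The symbol $\simeq$ will mean equality up to a relative error $O(y^{-\epsilon})$, $\epsilon>0$, that keeps this order under repeated application of $y\partial_y$. From (17) and (12), using $\Delta<3/2$,

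$$
F-1\simeq-a_1y^{-\Delta/2},\qquad R+6\simeq-\frac{a_1}{\beta}y^{-\Delta/2},\qquad H-4\simeq\frac{2a_1\,y^{-\Delta/2}}{\beta(3-2\Delta)} .
$$

Thus $P\simeq4y$, and $r\simeq y^{1/4}$ once $r_+$ is fixed by $\chi(\infty)=0$. Equation (14) gives

$$
yX\simeq Cy^{-\Delta/2},\qquad C=\frac a8\left[\frac1{\beta(3-2\Delta)}+8\Delta+4\right]>0,
$$

$$
\phi=\int_y^\infty\sqrt{\frac{X}{4P}}\,dy\simeq\frac{\sqrt C}{\Delta}\,r^{-\Delta}. \tag{20}
$$

The solution is therefore asymptotically AdS. By (3) and (15), $V\to0$. The Klein-Gordon equation gives

$$
V_\phi=4yP\phi_{yy}+(4P+2yP_y)\phi_y\simeq\Delta(\Delta-2)\,\phi ,
$$

and this estimate may be differentiated. So $V$ is analytic for $0<\phi\le\phi_h$, and its even extension is $C^2$ with $m^2=V_{\phi\phi}(0)=\Delta(\Delta-2)$.

This proves our main result. *In every regular model, for every admissible $R_h<-6$ and every $0<\Delta<3/2$, equations (12)–(15) and (17) give an exact asymptotically AdS black hole with non-phantom hair $\phi\sim r^{-\Delta}$.* All scalar masses $-1\le m^2<0$ occur, down to the Breitenlohner-Freedman bound.

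For the falloff $\Delta=1/2$ of [13], the potential can be made analytic at $\phi=0$ as well. We add a term $a_3(Y+y)^{-3/4}$ to $F^{-2}$ and choose $a_3$ to cancel the $y^{-3/4}$ term of $R$. This choice is independent of $Y$. The relative changes of $F$, $F_y$ and $F_{yy}$ are uniformly $O(Y^{-1/2})$. For large $Y$ the inequalities (18) therefore survive, and we impose the bound on $q$ with the slightly shifted $R_h$. The cancelled term is the only source of a logarithm in (12). Hence $H$, $V$ and $\phi^2$ are analytic in $y^{-1/4}$ at infinity, and by (20) $V$ is analytic in $\phi^2$.

### B. Exact black hole solution of the Starobinsky model

In the normalization (3), the Starobinsky model [17] with a cosmological constant is

$$
f(R)=R+2+\alpha(R+6)^2. \tag{21}
$$

The previous subsection applies for every $\alpha>0$. For $0<\alpha\le1/24$ there is also a solution whose metric is elementary.

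Put $u=-(R+6)$ and look for a solution with $H=4+2u$. Equation (11) reduces to $d(u^2y)=-u\,dw$. Introduce a coordinate $z$ by $F=1/(1+z)$. Then

$$
u=\frac{z}{2\alpha(1+z)},\qquad w=q^2(1+z)^2,\qquad y=2\alpha q^2\,\frac{(1+z)^2(\mu-z^2)}{z^2}, \tag{22}
$$

where $\mu$ is an integration constant. Infinity is at $z=0$ and the horizon is at $z=\sqrt\mu$. We choose

$$
\mu=\frac{8\alpha}{1+8\alpha}\le\frac14 ,
$$

because $P=w+yH$ then has a double root:

$$
P=\frac{q^2(1-z^2)(\mu+z)^2}{(1-\mu)z^2}.
$$

With $s=\sqrt{1-z^2}$ and $c=\sqrt{1-\mu}$, we find

$$
\sigma_z=-\frac{\mu+z^3}{z(1+z)(\mu-z^2)},\qquad
\chi_z=\sigma_z\sqrt{\frac wP}=\frac cs\left[1-\frac{1+\mu}{\mu+z}-\frac{z}{\mu-z^2}\right].
$$

Integrating with $\chi=0$ at $z=0$, we obtain the metric

$$
\begin{aligned}
ds^2={}&\frac{q(1+z)}{2cz}\Big[-(1+c)(s-c)\,e^{\Theta}dt^2+(1-c)(s+c)\,e^{-\Theta}d\theta^2\Big]\\
&+\frac{\mu\,(\mu+z^3)^2\,dz^2}{4z^2(1-z^2)(\mu-z^2)(\mu+z)^2},
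\end{aligned} \tag{23}
$$

where

$$
\Theta=c\arcsin z+\sqrt{1+\mu}\left(\operatorname{arccosh}\frac{1+\mu z}{\mu+z}-\operatorname{arccosh}\frac1\mu\right).
$$

For the scalar field, write $Z=z'^2=1/g_{zz}$. Here $\sigma''+\chi'^2=-u$, so (7) reads

$$
2(1+z)^2\phi_z^2=\frac{z}{2\alpha Z}+\frac{Z_z}{Z}-\frac4{1+z}-\sigma_z .
$$

The first term has the decomposition

$$
\frac{z}{2\alpha Z}=\frac{1-\mu}{\mu z}+\frac z{\mu-z^2}-\frac z{1-z^2}-\frac{(1-\mu)^2}{\mu(\mu+z)}-\frac{1-\mu^2}{(\mu+z)^2}.
$$

Collecting terms gives

$$
\phi(z)=\int_0^z\sqrt{\frac{k(z)}{2z}}\,\frac{dz}{1+z}, \tag{24}
$$

$$
k(z)=5-\mu+\frac{(z-\mu+\mu^2)^2+\mu\left[(1-\mu)^3-\mu\right]}{(\mu+z)^2}-\frac{z(5-2z)}{1-z^2}-\frac{6z^3}{\mu+z^3}.
$$

On $0\le z\le\sqrt\mu\le1/2$, the first fraction is positive, the second is at most $8/3$, and the third is at most $2$. Hence $k>\frac{19}4-\frac{14}3>0$. The scalar is real and monotonic from infinity down to and including the horizon.

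Equation (8) gives the potential,

$$
V=\frac{z}{\mu(1+z)^2}\left[\frac{(1-z^2)(\mu-z^2)(\mu+z)^2\,k(z)}{(\mu+z^3)^2}-\frac{4(1-z)(\mu+z)^2}{\mu+z^3}-2-(1+\mu)z\right]. \tag{25}
$$

Equations (24) and (25) define $V(\phi)$ parametrically. They contain only the coupling $\alpha$, so $q$ is a free integration constant.

Near $z=0$ we have $k(0)=2+1/\mu$, $\;\phi^2=2k(0)z+O(z^2)$ and $V=-k(0)z+O(z^2)$, with both series convergent. Thus $V$ is an even analytic function on $|\phi|\le\phi_h$, and

$$
V=-\tfrac12\phi^2+O(\phi^4).
$$

The mass saturates the Breitenlohner-Freedman bound, and $\phi$ falls off as $1/r$ with no logarithm.

### C. Thermodynamics

From now on we consider any static, circularly symmetric, asymptotically AdS black hole of (1) with non-constant $\phi$. We assume only that $f_R>0$ and $f_{RR}\ne0$ on the horizon and outside it. This includes the solutions above and the non-phantom solution of [13].

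The metric $\tilde g=F^2g$ obeys Einstein's equations with two scalars $\Phi=(F,\phi)$. Their target metric and potential are

$$
|d\Phi|^2=\frac{2\,dF^2}{F^2}+\frac{d\phi^2}{F},\qquad U=\frac{V+\frac12(FR-f)}{F^3}.
$$

Let $\rho=Fr$ be the circumferential radius of $\tilde g$. Along a radial null geodesic with affine parameter $v$, it satisfies $\rho_{vv}=-\rho|\Phi_v|^2\le0$. A concave function that grows without bound has positive derivative, so $\rho$ is a global radial coordinate. We write

$$
d\tilde s^2=-hN^2dt^2+\frac{d\rho^2}{h}+\rho^2d\theta^2,\qquad \eta=\rho\,\Phi_\rho,\qquad p=\rho hN .
$$

Let $D$ be the target-space covariant derivative along $\rho$. The static equations are

$$
N_\rho=\frac{N|\eta|^2}{\rho},\qquad (hN)_\rho=-2\rho NU,\qquad \frac h\rho D\eta=\nabla U+2U\eta , \tag{26}
$$

with $N(\infty)=1$. The ratio $e^{2\chi}=hN^2/\rho^2$ is the same in both frames, and (6) takes the three equivalent forms

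$$
p\chi_\rho=q,\qquad (e^{2\chi})_\rho=\frac{2qN}{\rho^3},\qquad \rho h_\rho-2h+2h|\eta|^2=\frac{2q}N. \tag{27}
$$

The temperature and the Wald entropy [18] are

$$
T=\frac{q}{2\pi\rho_h},\qquad S=4\pi^2r_+F_h=4\pi^2\rho_h .
$$

We take boundary conditions that are preserved by the scaling (16), and compute the mass as in [7]. The Hamiltonian variation is $\delta M=-\pi(\delta h+2h\,\eta\cdot\delta\Phi)$, evaluated at infinity. Along (16) we have $\delta\Phi=-\eta\,\delta q/(2q)$ and $\delta h=(2h-\rho h_\rho)\,\delta q/(2q)$. Equation (27) then gives $\delta M=\pi\,\delta q$. Measured from massless BTZ,

$$
M=\pi q=\tfrac12TS .
$$

Since $\rho_h\propto\sqrt q$ along the family, the first law $dM=TdS$ holds.

Now integrate the second equation in (27) from the horizon, where $e^{2\chi}=0$, to infinity, where $e^{2\chi}=1$. This gives

$$
\gamma\equiv\frac{\rho_h^2}{q}=2\rho_h^2\int_{\rho_h}^\infty\frac{N}{\rho^3}\,d\rho . \tag{28}
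$$

The right-hand side is a weighted average of $N$. By (26), $N$ is non-decreasing and not constant, so $N_h<\gamma<1$. The BTZ black hole has $\gamma=1$. Therefore

$$
S=\sqrt\gamma\;S_{\rm BTZ}(M),\qquad M-TS=-4\pi^3\gamma\,T^2. \tag{29}
$$

*The hairy black hole has less entropy than BTZ at equal mass, and greater free energy at equal temperature.* This was known for particular solutions of Einstein gravity [3], and related bounds for black branes are discussed in [19].

The opposite conclusion of [13] came from varying the scalar charge $A$ at fixed integration constants $B$, $K$ and $c_3$. In that notation $q=-K/2$, so the mass is fixed. However, $\Lambda_{\rm eff}=-c_3+192AK\ln2/(A-8B)^3$ changes with $A$, so the black holes being compared have different AdS radii. At equal $\Lambda_{\rm eff}$, equation (29) applies.

Rotation can be added as in [4], by the substitution

$$
t\to t\cosh\omega-\theta\sinh\omega,\qquad \theta\to\theta\cosh\omega-t\sinh\omega ,
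$$

with the new $\theta$ of period $2\pi$. Locally this is a change of coordinates, so $f$ and $V$ are unchanged. Because $\chi<0$, the new $g_{\theta\theta}$ is positive throughout the exterior. The horizon has angular velocity $\Omega=\tanh\omega$, temperature $T/\cosh\omega$ and entropy $S\cosh\omega$. The Komar integral and the first law $dM=TdS+\Omega\,dJ$ give

$$
J=\frac{\pi\,\tilde g_{\theta\theta}^{\,2}}{\rho N}\left(\frac{\tilde g_{t\theta}}{\tilde g_{\theta\theta}}\right)_{\!\rho}=\pi q\sinh2\omega,\qquad M=\pi q\cosh2\omega .
$$

Each theory constructed above thus has a hairy black hole for every $M>|J|$, with entropy $\sqrt\gamma\,S_{\rm BTZ}(M,J)$.

### D. Stability

The condition $f_{RR}>0$ does not decide whether a given black hole is stable. We therefore study circularly symmetric perturbations of the static solutions, including the response of the metric. We keep $\rho$ as the radial coordinate and write $\xi=\delta\Phi$. The remaining gauge freedom is a reparametrization of $t$, which does not change $\xi$.

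With time dependence, the $t\rho$ equation and the scalar equations are

$$
h_t=-2h\,\eta\cdot\Phi_t,\qquad
\frac1ND_t\!\left(\frac{\Phi_t}{hN}\right)=\frac h\rho D\eta-2U\eta-\nabla U . \tag{30}
$$

At fixed mass the first gives $\delta h=-2h\,\eta\cdot\xi$. This also solves the linearized $tt$ equation, because $D(hN\eta)=\rho N\nabla U$. The $\rho\rho$ equation determines $\delta N$, and the $\theta\theta$ equation follows from the Bianchi identity.

Linearizing the second equation in (30) and using (26), we find

$$
\xi_{tt}=-\mathcal L\xi,\qquad \mathcal L\xi=\frac p{\rho^2}\Big[-D(pD\xi)+\rho N\mathcal M\xi\Big], \tag{31}
$$

$$
\mathcal M\xi=\nabla_\xi\nabla U-\frac h{\rho^2}\mathcal R(\xi,\eta)\eta+2(\nabla U\cdot\xi)\,\eta+2(\eta\cdot\xi)\,\nabla U+4U(\eta\cdot\xi)\,\eta ,
$$

where $\mathcal R$ is the curvature of the target metric. On compactly supported perturbations, $\mathcal L$ is symmetric for the norm $\|\xi\|^2=\int|\xi|^2\rho^2d\rho/p$.

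We look for a negative direction built from the scaling mode $\eta$, in the spirit of Derrick's argument [20]. Apply $\rho D$ to the last equation in (26), and eliminate $\rho h_\rho-2h$ with (27). The result is

$$
-D(pD\eta)+\rho N\mathcal M\eta=2q\,D\eta .
$$

For any function $\psi(\rho)$ it follows that

$$
\mathcal L(\psi\eta)=\frac p{\rho^2}\Big[2(q\psi-p\psi_\rho)\,D\eta-(p\psi_\rho)_\rho\,\eta\Big]. \tag{32}
$$

By (27), the choice $\psi=e^\chi$ removes the first term. For $\xi_0=e^\chi\eta$ we obtain the exact identity

$$
\mathcal L\,\xi_0=-\frac{q^2}{\rho^2}\,\xi_0 , \tag{33}
$$

in which neither $f$ nor $V$ appears. Moreover $|\xi_0|^2\rho^2/p=N_\rho$. Integrating by parts and using (28), we get

$$
\|\xi_0\|^2=1-N_h,\qquad
\langle\xi_0,\mathcal L\xi_0\rangle=-q^2\int_{\rho_h}^\infty\frac{N_\rho}{\rho^2}\,d\rho=-(2\pi T)^2(\gamma-N_h)<0 . \tag{34}
$$

It remains to check that $\xi_0$ is an allowed perturbation. A reflecting boundary condition is a self-adjoint extension of $\mathcal L$ [21]. We call it *scale invariant* if its domain contains a smooth perturbation that equals $\eta$ near infinity and vanishes near the horizon. This is the linearized form of the requirement that (16) preserve the boundary conditions. For a falloff $\phi\sim\phi_-r^{-\Delta_-}+\phi_+r^{-\Delta_+}$, it describes the usual AdS-invariant choices $\phi_-=0$ and $\phi_+\propto\phi_-^{\Delta_+/\Delta_-}$ [3,7,9].

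Up to such a perturbation and a compactly supported piece, $\xi_0$ consists of two tails of the form $\psi\eta$.

- Near the horizon, $\psi$ is $e^\chi$ times a smooth cutoff to the region $\chi<-n$. There $p\,\partial_\rho=q\,\partial_\chi$ and the measure is $\rho^2d\chi/q$. By (32), both $\|\psi\eta\|$ and $\|\mathcal L(\psi\eta)\|$ are $O(e^{-n})$.
- Near infinity, $\psi$ is $e^\chi-1=O(\rho^{-2})$ times a smooth cutoff in $\rho/n$ to the region $\rho>n$. There $p\sim\rho^3$, the measure behaves as $d\rho/\rho$, and $|\eta|+\rho|D\eta|=O(\rho^{-\epsilon})$. By (32), both norms are $O(n^{-\epsilon})$.

A self-adjoint operator is closed, so letting $n\to\infty$ shows that $\xi_0$ lies in its domain. By (34), the spectrum of $\mathcal L$ then meets $(-\infty,-\Gamma^2]$, where

$$
\Gamma=2\pi T\sqrt{\frac{\gamma-N_h}{1-N_h}}>0 . \tag{35}
$$

Take nonzero initial data at rest, with spectral support in a bounded part of this range. The norm of the resulting solution of (31) grows at least as $\cosh\Gamma t$.

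We conclude that *with scale-invariant boundary conditions, every static hairy black hole in the class of Section III C is linearly unstable, with growth rate at least $\Gamma$.* The proof used only the positivity of the target metric. It therefore also holds in three-dimensional Einstein gravity with any number of minimally coupled non-phantom scalars and any potential, which extends the instability found for one solution in [8].

## IV. Conclusions

We integrated the static equations of $(2+1)$-dimensional $f(R)$ gravity with a scalar field for a prescribed $f$. In the coordinate $y=-g_{tt}g_{\theta\theta}$ they reduce to the linear equation (11). Every regular model then has black holes with non-phantom hair, for a suitable potential and for all $M>|J|$, although none exists with $g_{tt}g_{rr}=-1$. For the Starobinsky model with $0<\alpha\le1/24$ we found the elementary metric (23).

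With scale-invariant boundary conditions, we also showed that hair always lowers the entropy and always makes the static black hole unstable. Both statements cover the non-phantom solution of [13].

As in [13], the potential is derived from the solution. It is fixed only on the range of $\phi$ covered by the horizon and the exterior, and we have not studied the interior. Our stability result does not cover rotating or charged solutions, or boundary conditions that break scale invariance. These are the natural places to look for stable hair. It would also be interesting to apply the argument behind (33) to the higher-dimensional black branes of [10].
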